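# Existence of pseudo-Hermitian invariants for the time-dependent Swanson Hamiltonian: metric and Floquet states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-Hermitian invariants of the time-dependent Swanson Hamiltonian have so far been obtained from an ansatz, often with constraints on the coefficients. We determine exactly when they exist, for arbitrary complex coefficients and with no ansatz for the invariant or the metric. On a compact time interval, such an invariant exists if and only if the classical Riccati equation has two solutions staying in the closed unit disc and two staying in its closed exterior. When this fails, either the Schrödinger equation or its adjoint has no nonzero square-integrable solution. We also characterize the quadratic invariants, compute the exact lifetime of the metric in the broken $\mathcal{PT}$ phase, and give a criterion for Floquet states. The last criterion shows that an unbroken $\mathcal{PT}$ symmetry of the Floquet Hamiltonian does not imply stability.

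## Introduction

A non-Hermitian Hamiltonian can generate a unitary evolution if the scalar product is allowed to depend on time. In finite dimension a suitable metric always exists, because the evolution operator is invertible. For an oscillator, a state may leave the Hilbert space in finite time, and the existence of the metric becomes a real question.

Maamache's course [1] culminates in an extension of the Lewis–Riesenfeld method [2] to the Swanson Hamiltonian [3],

$$H(t)=\omega(t)\left(a^\dagger a+\tfrac12\right)+\alpha(t)a^2+\beta(t)a^{\dagger2},\qquad [a,a^\dagger]=1,\quad \hbar=1. \tag{1}$$

It obtains an invariant, a metric and real phases when the coefficients satisfy certain algebraic relations at every instant. For periodic systems, it attributes stability to the unbroken $\mathcal{PT}$ symmetry of the Floquet Hamiltonian.

Our objective is to replace both statements by necessary and sufficient conditions. Throughout, $\omega,\alpha,\beta$ are arbitrary piecewise continuous complex functions.

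The first section recalls the definitions, the earlier points of view and the tools. The second proves the main existence theorem. The third treats quadratic invariants, and the fourth treats periodic Hamiltonians. Each theorem is followed by an application.

## 1. Reminder on time-dependent non-Hermitian systems

### 1.1 Solutions and pseudo-Hermitian invariants

Let $\mathcal H=L^2(\mathbb R)$, with Fock basis $|n\rangle$. A *solution of $H$* on an interval $J$ is a continuous map $\psi:J\to\mathcal H$ satisfying

$$i\frac{d}{dt}\langle n|\psi\rangle=\langle H^\dagger n|\psi\rangle\qquad(n\ge0)$$

in integrated form. No condition involving the domain of $H$ is imposed. Solutions of $H^\dagger$ are defined in the same way.

**Definition.** A *pseudo-Hermitian invariant* on $J$ consists of operators $I(t)$, positive injective self-adjoint operators $\eta(t)$, real constants $\lambda_n$ and vectors $\Phi_n(t)$. With $X_n=\eta\Phi_n$, we require:

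- (a) $I\Phi_n=\lambda_n\Phi_n$, $\ I^\dagger X_n=\lambda_nX_n$ and $\langle X_m|\Phi_n\rangle=\delta_{mn}$.
- (b) Each of the families $\Phi_n(t)$ and $X_n(t)$ spans a dense subspace, for every $t$.
- (c) $\Phi_n$ is a solution of $H$, and $X_n$ is a solution of $H^\dagger$.

This is the structure used in [1], where $\Phi_n=e^{i\gamma_n}\phi_n$ with real phases $\gamma_n$. Condition (a) expresses $I^\dagger\eta=\eta I$. The second half of (c) is the quasi-Hermiticity relation

$$i\,\partial_t\eta=H^\dagger\eta-\eta H \tag{2}$$

applied to $\Phi_n$. The metric and its inverse may be unbounded.

### 1.2 Earlier points of view

**Point of view of Fring and Moussa.** These authors solve (2) for (1) with an exponential ansatz for the Dyson map, which leads to coupled nonlinear differential equations [4]. Point transformations give further solutions [5]. Fring and Frith showed in other models that a time-dependent metric can exist in the broken $\mathcal{PT}$ regime [6]. These works construct metrics, but do not characterize the coefficients and time intervals for which one exists.

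**Point of view of Maamache and collaborators.** In [1, 7] the invariant is quadratic with real coefficients. The resulting constraints restrict $H$. For real $\omega,\alpha,\beta$, they freeze the ratios of $|\omega|,|\alpha|,|\beta|$.

**Point of view of wave packets.** Graefe, Korsch, Rush and Schubert found that Gaussian packets of the Swanson oscillator can diverge in finite time [8]. Lasser, Schubert and Troppmann propagate Hagedorn packets for as long as the associated Lagrangian remains positive [9]. This is the closest earlier work, and the solutions of Section 3 are packets of their kind. Solution operators have been studied in the autonomous case [10] and under a sign condition on $H$ [11].

The main new step here is an obstruction valid for *all* square-integrable states. It does not follow from the divergence of Gaussians, as Section 2.3 will show.

### 1.3 Mathematical tools

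The classical equations associated with (1) are

$$i\dot u=\omega u+2\beta v,\qquad i\dot v=-\omega v-2\alpha u. \tag{3}$$

Their solutions $\xi=(u,v)$ form a two-dimensional space, and the Wronskian of two solutions is constant. The ratio $z=u/v$, with values in the Riemann sphere, solves

$$i\dot z=2(\beta+\omega z+\alpha z^2). \tag{4}$$

The set $\mathbb P$ of solutions of (4) is therefore a complex projective line. Put

$$q_t(\xi)=|v(t)|^2-|u(t)|^2,\qquad D_t=\{q_t>0\},\qquad E_t=\{q_t<0\}.$$

Thus $D_t$ and $E_t$ are complementary round discs in $\mathbb P$, corresponding to $|z(t)|<1$ and $|z(t)|>1$. Define

$$K^{\rm in}(J)=\bigcap_{t\in J}\overline{D_t},\qquad K^{\rm out}(J)=\bigcap_{t\in J}\overline{E_t},\qquad \mathcal E(J)=\bigcup_{t\in J}E_t=\mathbb P\setminus K^{\rm in}(J).$$

We call $J$ *admissible* if each of $K^{\rm in}(J)$ and $K^{\rm out}(J)$ contains at least two points.

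If $(u,v)$ solves (3) for $H$, then $(\bar v,\bar u)$ solves it for $H^\dagger$. Passing to the adjoint therefore exchanges "in" and "out".

**Charts.** A basis $e_1,e_2$ of unit Wronskian gives a coordinate on $\mathbb P$ through $\xi=\zeta e_1+e_2$. In this coordinate,

$$q_t(\zeta)=c_2|\zeta|^2+2\operatorname{Re}(c_1\zeta)+c_0,\qquad |c_1|^2-c_0c_2=1. \tag{5}$$

If $\infty\in\overline{D_t}$, then $c_2\ge0$, and $E_t$ is a disc of radius $1/c_2$ or a half-plane. In particular it is convex. Completing the square gives

$$|q_t(\zeta)|\ge\operatorname{dist}(\zeta,\partial E_t)\qquad(\zeta\in E_t). \tag{6}$$

**Gaussian solutions.** We use the holomorphic realization of $su(1,1)$ [12]. For a parity $\epsilon\in\{0,1\}$, set $k=\frac14+\frac\epsilon2$ and

$$g_z=e^{za^{\dagger2}/2}|\epsilon\rangle,\qquad \|g_z\|^2=(1-|z|^2)^{-2k}\qquad(|z|<1).$$

Then

$$a^{\dagger2}g_z=2\partial_zg_z,\quad (a^\dagger a+\tfrac12)g_z=2(z\partial_z+k)g_z,\quad a^2g_z=2(z^2\partial_z+2kz)g_z. \tag{7}$$

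By (3) and (7), as long as $q_t(\xi)>0$, the vector

$$\Gamma_\xi(t)=v^{-2k}g_{u/v},\qquad \|\Gamma_\xi(t)\|^2=q_t(\xi)^{-2k}, \tag{8}$$

is a solution of $H$. As long as $q_t(\xi)<0$, the vector $\bar u^{-2k}g_{\bar v/\bar u}$ is a solution of $H^\dagger$.

For $\psi\in\mathcal H$, the function $F(w)=\langle g_{\bar w}|\psi\rangle$ is holomorphic in $|w|<1$ and determines the component of $\psi$ of parity $\epsilon$. The normalized vectors $g_z$ tend weakly to zero as $|z|\to1$. Hence

$$(1-|w|^2)^k|F(w)|\le\|\psi\|,\qquad (1-|w|^2)^k|F(w)|\to0\quad\text{as }|w|\to1. \tag{9}$$

**Lemma 1.** *If $\Phi$ solves $H$ and $X$ solves $H^\dagger$, then $\langle X|\Phi\rangle$ is constant.*

*Proof.* Let $\Pi_R=\chi(a^\dagger a/R)$, where $R\ge1$ and $\chi(y)=\min\{1,\max(2-y,0)\}$. Since only finite sums occur,

$$\tfrac{d}{dt}\langle X|\Pi_R\Phi\rangle=i\langle X|[H,\Pi_R]\Phi\rangle .$$

The commutators $[a^2,\Pi_R]$ and $[a^{\dagger2},\Pi_R]$ are weighted shifts of norm at most $8$. They annihilate $|n\rangle$ for $n<R-2$, so they tend strongly to zero. Integrate in time, let $R\to\infty$, and apply dominated convergence. ∎

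## 2. Theory of pseudo-invariant operators: the existence criterion

**Theorem 1.** *For a compact interval $J$, the following are equivalent.*

1. *Each of $H$ and $H^\dagger$ has a nonzero solution on $J$.*
2. *There is a pseudo-Hermitian invariant on $J$.*
3. *$J$ is admissible. That is, (4) has two distinct solutions with $|z|\le1$ on $J$, and two distinct solutions with $|z|\ge1$ on $J$.*

*The implication $3\Rightarrow2$ also holds on unbounded intervals.*

The implication $2\Rightarrow1$ is immediate. We prove $1\Rightarrow3$ and then $3\Rightarrow2$.

### 2.1 Derivation of the necessary condition

Let $\psi$ be a nonzero solution of $H$. Choose a parity in which it does not vanish identically, and define

$$f_t(\xi)=u(t)^{-4k}\,\big\langle g_{\bar v(t)/\bar u(t)}\big|\psi(t)\big\rangle^2\qquad(q_t(\xi)<0).$$

Since $4k\in\{1,3\}$, this is a single-valued holomorphic function, homogeneous of degree $-4k$. In a chart we write it as $f_t(\zeta)$. By (9),

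$$|f_t|\,|q_t|^{2k}\le\|\psi(t)\|^2,\qquad |f_t|\,|q_t|^{2k}\to0\ \text{ at }\partial E_t. \tag{10}$$

The function $f_t(\xi)$ is the square of the pairing of $\psi$ with a Gaussian solution of $H^\dagger$. By Lemma 1, it is independent of $t$ as long as $\xi$ stays in $E_t$.

Call an interval *short* if both $\bigcap D_t$ and $\bigcap E_t$ have nonempty interior on it. By uniform continuity, every sufficiently small subinterval of $J$ is short. For $s,t$ in a short interval, $E_s\cap E_t$ is convex in a suitable chart, and $f_s=f_t$ on an open part of it. Hence $f_s=f_t$ on all of $E_s\cap E_t$.

The $f_t$ are thus analytic continuations of one another, and none of them is identically zero. Over a long time this continuation may be multivalued. We say that $f$ is *single-valued over $J_1$* if the $f_t$, $t\in J_1$, are restrictions of one function on $\mathcal E(J_1)$.

**Lemma 2.** *Let $J_1$ be an admissible interval. Then $f$ is single-valued over $J_1$ in each of the following cases.*

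- *(a) There are distinct points $r\in K^{\rm in}(J_1)$ and $m\in K^{\rm out}(J_1)$ such that, for some $t_1\in J_1$, the function $f_{t_1}$ extends holomorphically to a neighbourhood of $m$.*
- *(b) The set $K^{\rm in}(J_1)\cup K^{\rm out}(J_1)$ has at least three points.*

*Proof.* (a) Place $r$ at infinity, so that every $E_t$ is convex. Let $h$ be the extension of $f_{t_1}$ to a small disc $\Delta$ centred at $m$.

Whenever $E_s\cap E_t$ is nonempty, it meets $\Delta$. Indeed, the segment from any of its points to $m$ lies in both sets, except possibly for $m$ itself. Moreover, $\Delta\cap E_t$ is connected. The property "$f_t=h$ on $\Delta\cap E_t$" therefore passes from $s$ to $t$ within any short interval, and so it holds throughout $J_1$.

Now take arbitrary $s,t\in J_1$ with $E_s\cap E_t\ne\varnothing$. The functions $f_s$ and $f_t$ agree on $\Delta\cap E_s\cap E_t$, and hence on the convex set $E_s\cap E_t$.

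(b) Choose three distinct points $r\in K^{\rm in}(J_1)$ and $p,p'\in K^{\rm out}(J_1)$, and place $r$ at infinity. By convexity, the midpoint $m$ of $[p,p']$ belongs to $K^{\rm out}(J_1)$.

If $m\in E_t$ for some $t$, part (a) applies. Otherwise every $E_t$ is a half-plane bounded by the line through $p$ and $p'$. By continuity $E_t$ is then constant, and so is $f_t$. ∎

The next lemma is a Liouville theorem. Its proof combines Kneser's inequality for parallel sets [13] with subharmonic averaging in the manner of Domar [14].

**Lemma 3.** *If $J_1$ is compact and $f$ is single-valued over $J_1$, then $K^{\rm in}(J_1)$ has at least two points.*

*Proof.* Suppose first that $K^{\rm in}(J_1)$ is empty. Then $f$ is holomorphic on $\mathbb C^2\setminus\{0\}$ and homogeneous of negative degree. In a chart it is entire and tends to zero at infinity, so $f=0$, a contradiction.

Suppose next that $K^{\rm in}(J_1)=\{\infty\}$. Then $f$ is entire, and (6) and (10) give

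$$|f(\zeta)|\le C\operatorname{dist}(\zeta,\partial E_t)^{-2k}\qquad(\zeta\in E_t,\ t\in J_1). \tag{11}$$

The coefficient $c_2$ in (5) is bounded on $J_1$. There is therefore an $r>0$ such that every point of $\mathbb C$ lies in an open disc of radius $r$ contained in some $E_t$.

Let $\Delta$ be any closed disc of radius $r$. Cover it by finitely many of these open discs, each meeting $\Delta$. Let $U_\varrho$ be the union of the discs with the same centres and radius $\varrho$. Contracting each Voronoi cell towards its centre shows that

$$|U_{(1-s)r}|\ge(1-s)^2|U_r|\qquad(0<s<1).$$

Since $\Delta\subset U_r$ and $|U_r|\le9|\Delta|$, it follows that

$$|\Delta\setminus U_{(1-s)r}|\le18s|\Delta|.$$

On $U_{(1-s)r}$, (11) gives $|f|\le C(sr)^{-2k}$. The mean of $\log^+|f|$ over $\Delta$ is therefore bounded independently of $\Delta$. By subharmonicity, $f$ is bounded, and hence constant.

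The union of the $\overline{E_t}$ is compact in $\mathbb P$ and contains $\mathbb C$, so it contains $\infty$. Some $E_t$ is thus a half-plane, and (11) forces $f=0$. This is again a contradiction. ∎

**Proof of $1\Rightarrow3$.** A single instant is admissible, and $J$ is a finite union of consecutive short intervals. It is enough to show that if $J_1$ is admissible and $J_2$ is an adjacent short interval, then $J_1\cup J_2$ is admissible. Let $T$ be their common endpoint.

Suppose that $K^{\rm in}(J_1\cup J_2)$ has at most one point. We know that $f$ is single-valued over $J_2$, and we claim that it is single-valued over $J_1$.

This follows from Lemma 2(b), unless $K^{\rm in}(J_1)=K^{\rm out}(J_1)=\{m,r\}$. In that case one of the two points, say $m$, does not belong to $K^{\rm in}(J_2)$, and so lies in $\mathcal E(J_2)$. Then $f_T$ extends to a neighbourhood of $m$, and Lemma 2(a) applies.

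The open sets $\mathcal E(J_1)$ and $\mathcal E(J_2)$ are connected. Their union is the sphere or the sphere minus a point, so its first homology group vanishes. By the Mayer–Vietoris sequence, their intersection is connected. This intersection contains $E_T$, where the two branches of $f$ agree.

Hence $f$ is single-valued over $J_1\cup J_2$, which contradicts Lemma 3. So $K^{\rm in}(J_1\cup J_2)$ has at least two points. The same argument, applied to the solution of $H^\dagger$, gives two points in $K^{\rm out}(J_1\cup J_2)$. ∎

### 2.2 Construction of the invariant and of the metric

We now prove $3\Rightarrow2$. There may be no Gaussian solution on all of $J$, so we superpose Gaussians along a contour that moves with time.

**A complete family of solutions.** Take solutions $\xi_1,\xi_2$ of (3), of unit Wronskian, with $q_t(\xi_j)\ge0$ on $J$. The function $b=\bar v_1v_2-\bar u_1u_2$ satisfies

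$$|b|^2=1+q_t(\xi_1)q_t(\xi_2)\ge1.$$

Write $b=|b|e^{-i\theta(t)}$ with $\theta$ continuous. For $s\in\mathbb C$, put $\xi^s=e^{-s/2}\xi_1+e^{s/2}\xi_2$. In the strip $|\operatorname{Im}s-\theta(t)|<\pi/3$,

$$q_t(\xi^s)\ge2|b|\cos(\operatorname{Im}s-\theta(t))\ge1.$$

The set of these pairs $(t,s)$ is simply connected, so we can choose a continuous branch of $v^{-2k}$ on it. By (8), $\Gamma_{\xi^s}(t)$ is then holomorphic in $s$ and has norm at most $1$. For each parity and each integer $j\ge0$, define

$$\Psi_j(t)=\int_{\mathbb R+i\theta(t)}s^je^{-s^2}\,\Gamma_{\xi^s}(t)\,ds. \tag{12}$$

By Cauchy's theorem, the contour can be held fixed near any given time. Dominated convergence and Fubini's theorem then show that $\Psi_j$ is a solution of $H$ on all of $J$.

Fix $t$ and suppose that $Y$ is orthogonal to every $\Psi_j(t)$. On the contour, $e^{-s^2}\langle Y|\Gamma_{\xi^s}(t)\rangle$ has Gaussian decay and all its moments vanish, so it is zero. The holomorphic function $z\mapsto\langle Y|g_z\rangle$ thus vanishes on an arc, and hence identically. This holds for both parities, so $Y=0$.

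Let $V$ be the span of the solutions (12). The two points of $K^{\rm out}(J)$ give, in the same way, a space $V'$ of solutions of $H^\dagger$. Both spaces are countably generated and dense at every time. By Lemma 1, their pairing is independent of time, and by density it is nondegenerate.

**Biorthogonalization.** We use the procedure of Markushevich [15]. At an even step $n$, take the first generator $\Psi$ of $V$ outside the span of $\Phi_0,\dots,\Phi_{n-1}$. Put

$$\Phi_n=\Psi-\sum_{j<n}\langle X_j|\Psi\rangle\Phi_j.$$

Choose $X\in V'$ with $\langle X|\Phi_n\rangle=1$, and put

$$X_n=X-\sum_{j<n}\langle\Phi_j|X\rangle X_j.$$

At odd steps, exchange the roles of $V$ and $V'$. This produces biorthonormal algebraic bases of $V$ and $V'$.

**The metric.** At each time, the map $\Phi_n\mapsto X_n$ is a densely defined positive operator with dense range. Let $\eta(t)$ be its Friedrichs extension. It is positive, self-adjoint and injective. Define $I(t)$ on the span of the $\Phi_n(t)$ by $I\Phi_n=(n+\frac12)\Phi_n$. Conditions (a)–(c) of the definition hold, and Theorem 1 is proved. ∎

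The span of the $\Phi_n$ is a core for the Dyson map $\rho=\eta^{1/2}$. Hence the vectors $\rho\Phi_n$ form an orthonormal basis, in which $\rho I\rho^{-1}$ is diagonal and real, as in [1].

### 2.3 Application: an invariant without Gaussian solutions

Let $H=c\,(a^{\dagger2}-a^2)$ with $c\ne0$ real. Equation (4) has the constant solutions $z=\pm1$, which count both as inside and as outside. Theorem 1 gives a pseudo-Hermitian invariant on the whole time axis.

However, $y=(1+z)/(1-z)$ satisfies $\dot y=-4icy$, and $|z|<1$ means $\operatorname{Re}y>0$. On a compact interval of length at least $\pi/(4|c|)$, no solution of (4) stays in the open disc. Every Gaussian diverges there, and by Theorem 2 below no quadratic invariant exists.

## 3. Quadratic invariants

### 3.1 Derivation of the quadratic invariant

We call an invariant *quadratic* if $I$ is the maximal operator defined by a nonzero expression

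$$I=\delta_1(t)\left(a^\dagger a+\tfrac12\right)+\delta_2(t)a^2+\delta_3(t)a^{\dagger2},\qquad i\,\partial_tI=[H,I],$$

with complex $\delta_j$. Let $R$ be the matrix of the flow (3) from time $s$ to time $t$. Define

$$\kappa(s,t)=\tfrac12\left(|R_{11}|^2+|R_{22}|^2-|R_{12}|^2-|R_{21}|^2\right),\qquad m(J)=\min_\mu\iint\kappa\,d\mu\,d\mu ,$$

where $\mu$ ranges over the probability measures on $J$.

**Theorem 2.** *For a compact interval $J$, the following are equivalent.*

1. *There is a quadratic pseudo-Hermitian invariant on $J$.*
2. *Equation (4) has a solution $z_1$ with $|z_1|<1$ on $J$, and a solution $z_2$ with $|z_2|>1$ on $J$.*
3. *$m(J)>0$.*

*In this case, with $w=1/z_2$, one may take*

$$I=\frac{(1+z_1w)\left(a^\dagger a+\tfrac12\right)-w\,a^2-z_1a^{\dagger2}}{1-z_1w}. \tag{13}$$

*If $m(J)<0$, there is no pseudo-Hermitian invariant of any form.*

Condition 2 holds on every short interval and is preserved by small perturbations of the coefficients. No algebraic relation between $\omega,\alpha,\beta$ is needed.

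*Proof of $2\Rightarrow1$.* This part combines linear invariants [16] with the ladder constructions of [9, 17], and it is valid on any interval. By (3), the operator $L_\xi=va-ua^\dagger$ satisfies $i\partial_tL_\xi=[H,L_\xi]$.

Write $z_j=u_j/v_j$, normalized by $v_1u_2-u_1v_2=1$. Then $A=L_{\xi_1}$ and $B=-L_{\xi_2}$ satisfy $[A,B]=1$. With $\epsilon=0$, put

$$\Phi_n=\frac{B^n}{\sqrt{n!}}\,v_1^{-1/2}g_{z_1},\qquad X_n=\frac{A^{\dagger n}}{\sqrt{n!}}\,\bar u_2^{-1/2}g_{\bar w}. \tag{14}$$

These are Schwartz-class solutions of $H$ and $H^\dagger$ respectively. We have $A\Phi_0=0$ and $B^\dagger X_0=0$. Also,

$$\langle X_0|\Phi_0\rangle^2=\big[u_2v_1(1-z_1w)\big]^{-1}=1.$$

After a choice of sign, the commutation relation gives $\langle X_m|\Phi_n\rangle=\delta_{mn}$.

In the position representation, $\Phi_n$ is a polynomial of degree exactly $n$ times a decaying Gaussian independent of $n$. The same holds for $X_n$, so both families are complete. Define $\eta$ as in Section 2.2. The operator $I=BA+\frac12$ equals (13) and has the required properties.

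*Proof of $1\Rightarrow2$.* Factor the quadratic form of $I$ at one instant and propagate the two factors. This shows that $I$ is the symmetrized product of two operators $L_{\xi_1},L_{\xi_2}$.

Fix $t$, and let $F$ be a nonzero parity component of an eigenvector of $I(t)$, represented as in (9). By (7),

$$2(PF'+kP'F)=\lambda F,\qquad P(w)=(v_1-u_1w)(v_2-u_2w).$$

Suppose that neither $\xi_1$ nor $\xi_2$ lies in $D_t$. Then both roots $w_1,w_2$ of $P$ lie in the closed unit disc.

If $w_1\ne w_2$, then

$$F=C(w-w_1)^{\gamma-k}(w-w_2)^{-\gamma-k}$$

for some $\gamma$. Holomorphy, if $|w_1|<1$, or (9), if $|w_1|=1$, requires $\operatorname{Re}\gamma>0$. The root $w_2$ likewise requires $\operatorname{Re}\gamma<0$, a contradiction.

If $w_1=w_2$, then $F=C(w-w_1)^{-2k}e^{\gamma/(w-w_1)}$. This is not holomorphic when $|w_1|<1$. When $|w_1|=1$, follow a circle internally tangent to the unit circle at $w_1$. Along it, $(1-|w|^2)/|w-w_1|^2$ is constant, while $1/(w-w_1)$ runs through a straight line. An exponential cannot tend to zero at both ends of a line, so (9) fails.

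Hence one of the $\xi_j$ lies in $D_t$. The same argument for $I^\dagger$ puts the other in $E_t$. By continuity, the labels do not depend on $t$.

*Proof of $2\Leftrightarrow3$.* Let $h_t$ be the Hermitian matrix of $q_t$ in a basis of unit Wronskian. Then $\det h_t=-1$ and $\kappa(s,t)=\frac12\operatorname{tr}(h_s^{-1}h_t)$. Polarizing the determinant gives

$$\iint\kappa\,d\mu\,d\mu=-\det h_\mu,\qquad h_\mu=\int h_t\,d\mu(t).$$

Thus $m(J)>0$ means that every $h_\mu$ is indefinite, which clearly follows from condition 2.

Conversely, suppose that every $h_\mu$ is indefinite. Separate the compact convex set of the $h_\mu$ from each of the two semidefinite cones. We obtain nonzero matrices $Q_\pm\ge0$ with $\pm\operatorname{tr}(h_tQ_\pm)>0$ for all $t$. They cannot be proportional.

For the largest $s\ge0$ such that $Q_+-sQ_-\ge0$, this difference has rank one, say $\xi\xi^\dagger$. Then $q_t(\xi)>0$ on $J$. Exchanging $Q_+$ and $Q_-$ gives the outer solution.

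*The last assertion.* Suppose that some $h_\mu$ is semidefinite and nonzero, say $h_\mu\ge0$. Every point of $K^{\rm out}(J)$ lies in its kernel, so $J$ is not admissible. This happens whenever $m(J)<0$, and Theorem 1 applies. ∎

### 3.2 Application: lifetime of the metric in the broken $\mathcal{PT}$ phase

Take constant real coefficients with $\alpha\ne\beta$ and $\sigma^2=4\alpha\beta-\omega^2>0$. Put $d=(\alpha-\beta)^2/\sigma^2$. The flow over a time $t$ is

$$R=\cosh\sigma t-\frac{i\sinh\sigma t}{\sigma}\begin{pmatrix}\omega&2\beta\\-2\alpha&-\omega\end{pmatrix},$$

so that $\kappa(s,t)=1+d-d\cosh2\sigma(t-s)$. On $J=[-T/2,T/2]$,

$$\iint\cosh2\sigma(t-s)\,d\mu\,d\mu=\Big(\int\cosh2\sigma t\,d\mu\Big)^2-\Big(\int\sinh2\sigma t\,d\mu\Big)^2\le\cosh^2\sigma T.$$

Equality holds for equal masses at the two endpoints. Hence $m(J)=1-d\sinh^2\sigma T$.

When $m(J)=0$, the corresponding matrix $h_\mu$ is singular. It is nonzero, because

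$$\tfrac12\operatorname{tr}(h_0^{-1}h_\mu)=1-2d\sinh^2(\sigma T/2)>0.$$

By the last paragraph of the preceding proof, $J$ is then not admissible. We conclude that **a pseudo-Hermitian invariant exists on a compact interval of length $T$ if and only if**

$$T<T_c=\frac1\sigma\operatorname{arsinh}\frac{\sigma}{|\alpha-\beta|}. \tag{15}$$

For $T\ge T_c$, no injective metric of any form can map a nonzero solution of $H$ to a solution of $H^\dagger$. For this Hamiltonian, a time-dependent metric repairs the broken phase only for a finite time.

## 4. Floquet theory

### 4.1 Existence of Floquet states

Let the coefficients have period $\tau$, and let $\mathsf M$ be the monodromy matrix of (3). A *Floquet solution* is a nonzero solution on $\mathbb R$ with $\psi(t+\tau)=c\,\psi(t)$ for some constant $c$.

Assume that $\operatorname{tr}\mathsf M\notin\{0,\pm2\}$. Then (4) has exactly two $\tau$-periodic solutions. We call them *separated* if one of them, $z_1$, satisfies $|z_1|<1$ at all times, while the other satisfies $|z_2|>1$ at all times.

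**Theorem 3.** *Under this assumption:*

1. *$H$ and $H^\dagger$ both have a Floquet solution if and only if the periodic solutions are separated.*
2. *In that case the states (14) form complete biorthonormal Floquet families. The quasi-energies of $H$ are*
$$\varepsilon_n=\left(n+\tfrac12\right)\nu,\qquad \nu=\frac1\tau\int_0^\tau(\omega+2\alpha z_1)\,dt .$$
*They are real exactly when $\operatorname{tr}\mathsf M\in(-2,2)$, and the metric is then periodic.*
3. *Suppose that $\operatorname{tr}\mathsf M\in(-2,2)$, and that the periodic solutions are neither separated nor both on the unit circle at all times. Then there is a compact interval on which $H$ or $H^\dagger$ has no nonzero solution.*

*Proof.* Suppose that the periodic solutions are separated. By (3), over one period $\xi_1$ is multiplied by $e^{i\nu\tau}$. Since the Wronskian is constant, $\xi_2$ is multiplied by $e^{-i\nu\tau}$. Formula (14) gives

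$$\Phi_n(t+\tau)=e^{-i\varepsilon_n\tau}\Phi_n(t),\qquad X_n(t+\tau)=e^{-i\bar\varepsilon_n\tau}X_n(t).$$

Since $\operatorname{tr}\mathsf M=2\cos\nu\tau$, this proves assertion 2 and the "if" part of assertion 1.

For the remaining statements, choose a chart in which the periodic solutions are $0$ and $\infty$. The monodromy acts by $\zeta\mapsto\Lambda\zeta$ with $\Lambda\ne\pm1$, and $E_{t+\tau}=\Lambda^{-1}E_t$. For a Floquet solution, $f_{t+\tau}(\zeta)$ is a constant multiple of $f_t(\Lambda\zeta)$.

The case $|\Lambda|=1$ corresponds to $\operatorname{tr}\mathsf M\in(-2,2)$. In that case finitely many powers of $\Lambda$ already leave angular gaps of at most $2\pi/3$.

Assume that every compact interval is admissible. If $|\Lambda|\ne1$, assume also that both Floquet solutions exist. The sets $K^{\rm in}=K^{\rm in}(\mathbb R)$ and $K^{\rm out}=K^{\rm out}(\mathbb R)$ are nonempty, compact and invariant under $\Lambda^{\pm1}$. In Steps 1–3 we show that either the periodic solutions are separated, or

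$$0,\infty\in\partial E_t\quad\text{for all }t. \tag{16}$$

*Step 1. If $K^{\rm in}$ is a single point, that point lies in every $D_t$.* The point is fixed, so we may take it to be $\infty$. If the claim fails, some $E_t$ is a half-plane.

When $|\Lambda|=1$, finitely many rotated copies of this half-plane cover the complement of a bounded set. Finitely many other $E_s$ cover the rest of $\mathbb C$. Some compact interval is then not admissible, a contradiction.

When $|\Lambda|\ne1$, Lemma 2(b) applies on every compact interval. Otherwise the two exceptional points would persist on all larger intervals and both belong to $K^{\rm in}$. Thus $f$ is entire. Since $f(\Lambda\zeta)$ is proportional to $f(\zeta)$, it is a monomial. This contradicts (6) and (10) in the half-plane.

By symmetry, the same statement holds for $K^{\rm out}$ and $E_t$.

*Step 2. One of the two sets is a single point.* Say $K^{\rm in}=\{\infty\}$. By Step 1, $\infty\notin K^{\rm out}$. If $K^{\rm out}=\{0\}$, Step 1 gives separation.

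Otherwise $K^{\rm out}$ contains a point $p\ne0,\infty$. Then $|\Lambda|=1$, because the orbit of $p$ cannot accumulate at $\infty$. The convex hull of this orbit contains $0$ in its interior. Since each $E_t$ is convex, $0\in E_t$ for all $t$, and we again have separation.

*Step 3. Both sets have at least two points.* If both contain $0$ and $\infty$, then (16) holds. This is automatic when $|\Lambda|\ne1$.

In the remaining case, $|\Lambda|=1$ and one of the sets, say $K^{\rm in}$, contains a point $p\ne0,\infty$. Then $K^{\rm out}$ contains a point $p'\ne0,\infty$. Indeed, if $K^{\rm out}=\{0,\infty\}$, each $D_t$ would be convex and would contain $0$, which is impossible.

Evaluating (5) at suitable points of the two orbits gives

$$c_2|p|^2+c_0\ge|c_1p|,\qquad c_2|p'|^2+c_0\le-|c_1p'|.$$

If $c_1\ne0$, these inequalities imply $c_0c_2<0$. If $c_1=0$, then $c_0c_2=-1$. Thus $0$ and $\infty$ lie strictly on opposite sides of $\partial E_t$ at every time, which is separation.

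Together with Theorem 1, Steps 1–3 prove assertion 3. To finish assertion 1, it remains to rule out (16).

*Step 4. Condition (16) excludes Floquet solutions.* Under (16), $E_t$ is the image under $y\mapsto e^y$ of a strip $|\operatorname{Im}y-\theta(t)|<\pi/2$, with $\theta$ continuous. Overlapping horizontal strips have connected intersection. The functions $e^{2ky}f_t(e^y)$ therefore glue successively to one holomorphic function $G$ on the union of the strips.

By (10), $G\to0$ as $\operatorname{Re}y\to\pm\infty$, locally uniformly in $\operatorname{Im}y$. The Floquet relation reads $G(y+\ell)=c'G(y)$, where $\ell\ne0$ is a logarithm of $\Lambda$.

For each $\gamma$ with $e^{\gamma\ell}=c'$, the function $e^{-\gamma y}G(y)$ has period $\ell$. Hence

$$\int_0^1e^{-\gamma s\ell}\,G(y+s\ell)\,ds=a_\gamma e^{\gamma y}$$

for a constant $a_\gamma$. The left side tends to zero at both ends of a horizontal line, so $a_\gamma=0$. As $\gamma$ varies, the $a_\gamma$ run through all the Fourier coefficients of one such periodic function. Therefore $G=0$, a contradiction. ∎

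### 4.2 Application: oscillator with a periodic two-quantum drive

Consider

$$H(t)=\omega\left(a^\dagger a+\tfrac12\right)+g\cos(\Omega t)\,a^{\dagger2},\qquad \omega,\Omega,g>0,\quad 4\omega/\Omega\notin\mathbb Z .$$

The coefficients are real, so $H(t)$ is $\mathcal{PT}$-symmetric at each instant. For every $g$, $\operatorname{tr}\mathsf M=2\cos(2\pi\omega/\Omega)$. The periodic solutions of (4) are $z_2=\infty$ and

$$z_1(t)=g\,\frac{4\omega\cos\Omega t-2i\Omega\sin\Omega t}{\Omega^2-4\omega^2}.$$

They are separated exactly when

$$g<g_c=\frac{|\Omega^2-4\omega^2|}{2\max(2\omega,\Omega)}.$$

For $g<g_c$, we obtain the invariant $I=a^\dagger a+\frac12-z_1(t)a^{\dagger2}$, a periodic metric, and the quasi-energies $(n+\frac12)\omega$. This Hamiltonian does not satisfy the constraints of [1, 7].

For $g\ge g_c$, note that $H^\dagger$ still has the solution $e^{-i\omega t/2}|0\rangle$. By assertion 3 of Theorem 3, there is a compact interval on which $H$ has no nonzero solution. By periodicity, this interval may be placed at positive times. Thus **every** nonzero initial state ceases to have a square-integrable evolution within a common finite time.

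Now compare with the Floquet decomposition. As triangular matrices in the Fock basis, $U(t)=Z(t)e^{-iMt}$, where

$$Z(t)=e^{(z_1(t)-z_1(0))a^{\dagger2}/2},\qquad M=\omega\left(a^\dagger a+\tfrac12\right)-\omega z_1(0)\,a^{\dagger2}.$$

The eigenvectors $e^{z_1(0)a^{\dagger2}/2}|n\rangle$ of $M$ have real eigenvalues. They have real Fock coefficients and definite parity, so they are eigenvectors of $\mathcal{PT}$. They are normalizable and complete whenever $|z_1(0)|<1$. Consequently, for

$$\Omega>2\omega,\qquad g_c\le g<\frac{\Omega}{2\omega}\,g_c ,$$

the $\mathcal{PT}$ symmetry of $M$ is unbroken, and yet no nonzero state survives for all times. The stability criterion of [1] therefore needs an additional condition in infinite dimension, which for (1) is the separation condition of Theorem 3.

## Conclusion

The classical Riccati equation alone decides whether the pseudo-invariant method applies to the Swanson Hamiltonian. Its behaviour relative to the closed unit disc and the closed exterior decides whether any invariant exists. Its behaviour relative to the open regions decides whether a quadratic one exists.

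These results concern one mode without linear terms. Theorem 3 leaves aside the traces $0$ and $\pm2$, although Theorems 1 and 2 still apply there on every compact interval.
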